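\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ieps}{{i,\eps}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Multibubble blow-up by moving spheres]{A short proof of the multibubble
asymptotics in the higher-dimensional Brezis--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onig and Laurain described all blowing-up sequences of positive solutions to
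\[ -\Delta u_\eps+\eps Vu_\eps=N(N-2)u_\eps^{\frac{N+2}{N-2}} \]
on a bounded domain of $\R^N$, $N\ge4$, with Dirichlet boundary condition,
$V<0$ and no bound on the energy. We give a short, self-contained proof of their
theorem, including the refined local expansion and the degenerate case. One
moving spheres lemma excludes boundary concentration and clusters and yields the
pointwise bound by bubbles. One linear estimate gives the local expansion. The
locations and speeds of concentration then follow from two Pohozaev identities.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\ge4$ and let $\Omega\subset\R^N$ be a bounded connected open set with
$C^1$ boundary. Along a sequence $\eps\to0^+$, we consider solutions
$u_\eps\in C^2(\Omega)\cap C(\overline\Omega)$ of
\begin{equation}\label{eq}
\begin{aligned}
-\Delta u_\eps+\eps Vu_\eps&=N(N-2)u_\eps^{\frac{N+2}{N-2}} &&\text{in }\Omega,\\
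u_\eps&>0 &&\text{in }\Omega,\\
u_\eps&=0 &&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $V\in C^1(\overline\Omega)$ is negative on $\overline\Omega$.

The study of \eqref{eq} goes back to Brezis and Nirenberg \cite{BN}. Since the
exponent is critical, solutions may concentrate, and Brezis and Peletier
\cite{BP} asked where and how fast they do so. For a single peak the answer is
due to Rey \cite{Rey} and Han \cite{Han} when $V$ is constant, and to Molle and
Pistoia \cite{MoP} for variable $V$; see \cite{HLWW} for recent work on one
bubble. Solutions with several peaks were constructed by Musso and Pistoia
\cite{MP}, and the slightly subcritical analogue was analyzed by Bahri, Li and
Rey \cite{BLR}. For $N\ge5$ and constant $V$, Cao, Luo and Peng \cite{CLP}
assumed that the energy concentrates at finitely many points, and found their
locations and speeds when the interaction matrix is positive definite.

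The general case was settled by K\"onig and Laurain \cite{KL}, after their work
\cite{KL3} in dimension three. Theirs is the only proof of the full result that
we know of. It begins with a blow-up analysis in the manner of \cite{DL}, which
comprises estimates in the neck regions, a sign condition from Pohozaev's
identity, and separate arguments against clusters and against boundary
concentration. It continues with three successive pointwise expansions near each
peak. Finally the equation is tested against the Green's function and its
gradient, whose singularities make it necessary to know correctors of second and
third order, together with their asymptotics at infinity.

The purpose of this paper is to give a simpler proof, in which the neck analysis,
the third-order expansion and the asymptotics of the correctors are not needed.
We first state the result and then explain what replaces them.

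\subsection{Main result}

Let $G$ be the Dirichlet Green's function of $-\Delta$ on $\Omega$. With
$\omega_{N-1}=|\mathbb S^{N-1}|$, write
\[
G(x,y)=\frac1{(N-2)\omega_{N-1}|x-y|^{N-2}}-H(x,y),\qquad \phi(x)=H(x,x).
\]
Let $\Omega^n_*$ be the set of $n$-tuples $\bm x=(x_1,\dots,x_n)$ of distinct
points of $\Omega$. The symmetric matrix $M(\bm x)$ has diagonal entries
$\phi(x_i)$ and off-diagonal entries $-G(x_i,x_j)<0$. By the Perron--Frobenius
theorem, the lowest eigenvalue $\rho(\bm x)$ of such a matrix is simple, and it is
the only eigenvalue having an eigenvector with positive entries. We call this
eigenvector $\bm\Lambda(\bm x)$ and normalize it by $\Lambda_1=1$.

For $\sigma\ge0$, $\bm\lambda\in(0,\infty)^n$ and $\bm x\in\Omega^n_*$, put
\begin{equation}\label{F}
F_\sigma(\bm\lambda,\bm x)=\frac12\langle\bm\lambda,M(\bm x)\bm\lambda\rangle
+\sigma\,d_N\frac{N-2}4\sum_{i=1}^nV(x_i)\lambda_i^{\frac4{N-2}},
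\end{equation}
where
\[
d_4=\frac1{8\pi^2},\qquad
d_N=\frac{\Gamma(\frac N2)\Gamma(\frac{N-4}2)}{\Gamma(N-1)\,\omega_{N-1}(N-2)^2}
\quad\text{for }N\ge5 .
\]
The bubbles and the linearized operator are
\[
B(y)=(1+|y|^2)^{-\frac{N-2}2},\qquad
B_{\mu,z}(x)=\mu^{-\frac{N-2}2}B\Big(\frac{x-z}\mu\Big),\qquad
L=-\Delta-N(N+2)B^{\frac4{N-2}} .
\]
For a multi-index $\alpha$ of length two, $W_\alpha$ is the solution of
\begin{equation}\label{Walpha}
LW_\alpha=\begin{cases}0&\text{if }y^\alpha=y_jy_k,\ j\ne k,\\
-B&\text{if }y^\alpha=y_j^2,\end{cases}
\qquad W_\alpha(y)=\frac{y^\alpha}{\alpha!}+o(|y|^2)\quad\text{as }y\to0,
\end{equation}
that contains only spherical harmonics of degrees $0$ and $2$. These are the
functions used in \cite{KL}; we construct them in Appendix~\ref{appA}.

\begin{theorem}[K\"onig--Laurain]\label{main}
Let $(u_\eps)$ solve \eqref{eq} with $\|u_\eps\|_\infty\to\infty$. After passing
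to a subsequence, there are $n\ge1$ and critical points
$x_{1,\eps},\dots,x_{n,\eps}$ of $u_\eps$ such that
$\bm x_\eps\to\bm x_0\in\Omega^n_*$,
\[
\mu_\ieps:=u_\eps(x_\ieps)^{-\frac2{N-2}}\to0,\qquad
\lambda_\ieps:=\Big(\frac{\mu_\ieps}{\mu_{1,\eps}}\Big)^{\frac{N-2}2}
\to\lambda_{i,0}\in(0,\infty),
\]
and $u_\eps\to0$ uniformly away from $x_{1,0},\dots,x_{n,0}$. Set
$\mu_\eps=\mu_{1,\eps}$ and
\[
\sigma_\eps=\eps\mu_\eps^{4-N}\quad\text{if }N\ge5,\qquad
\sigma_\eps=\eps\ln(\mu_\eps^{-1})\quad\text{if }N=4 .
\]
Then the following holds.
\begin{enumerate}[(i)]
\item \textbf{Refined local asymptotics.} Let $B_\ieps=B_{\mu_\ieps,x_\ieps}$ and
\[
W_\ieps(x)=\mu_\ieps^2\sum_{|\alpha|=2}W_\alpha\Big(\frac{x-x_\ieps}{\mu_\ieps}\Big)
\,\partial_\alpha(u_\eps-B_\ieps)(x_\ieps).
\]
For small $\delta>0$, every $\nu\in(2,3)$ and $|x-x_\ieps|<\delta$,
\[
|(u_\eps-B_\ieps-W_\ieps)(x)|\lesssim
\Big(\eps\mu_\eps^{-\frac N2+4-\nu}+\mu_\eps^{\frac{N-2}2}\Big)|x-x_\ieps|^\nu .
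\]
\item \textbf{Blow-up rate.} The simple lowest eigenvalue of $M(\bm x_0)$
satisfies $\rho(\bm x_0)\ge0$.
\begin{itemize}
\item If $\rho(\bm x_0)>0$ and $N\ge5$, then
$\eps\mu_\ieps^{4-N}\to\kappa_{i,0}^{-2\frac{N-4}{N-2}}$ for some
$\kappa_{i,0}\in(0,\infty)$, and $(\bm\kappa_0,\bm x_0)$ is a critical point of
$F_1$. For $N\ge6$, $\bm\kappa_0$ is the only critical point of
$F_1(\cdot,\bm x_0)$.
\item If $\rho(\bm x_0)>0$ and $N=4$, then $\eps\ln(\mu_\ieps^{-1})\to\kappa_0$
for all $i$, where $\kappa_0>0$ is the only number for which
$M(\bm x_0)-\frac{\kappa_0}{8\pi^2}\diag(|V(x_{i,0})|)$ has lowest eigenvalue
zero. Moreover $(\bm\lambda_0,\bm x_0)$ is a critical point of $F_{\kappa_0}$.
\item If $\rho(\bm x_0)=0$, then $\nabla\rho(\bm x_0)=0$,
$\bm\lambda_0=\bm\Lambda(\bm x_0)$, and
\[
\sigma_\eps=O(\mu_\eps^2),\qquad \rho(\bm x_\eps)=o(\mu_\eps^2),\qquad
|\nabla\rho(\bm x_\eps)|=O(\mu_\eps^2).
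\]
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}[(a)]
\item This is \cite[Theorem 1.1]{KL}, where $F_1$ and $F_{\kappa_0}$ are called
$F$ and $\tilde F$. The introduction of \cite{KL} speaks of a bounded open set,
but the proof there is for a smooth domain and for a subsequence (see its
Appendix~B). We make these conventions explicit, and $C^1$ boundary suffices.
Our bound on $\nabla\rho(\bm x_\eps)$ is slightly better than the one in
\cite{KL}, which is $O(\mu_\eps^{2-\eta})$ for every $\eta>0$.

\item The first simplification rests on the observation that $V<0$ makes
$t\mapsto t^2|V(z+t\theta)|$ increasing for small $t$. This is the monotonicity
required by the method of moving spheres. Spheres centered just outside $\Omega$
bound $u_\eps$ near $\partial\Omega$. Spheres centered at a peak show that the
minimum of $u_\eps$ on a surrounding sphere is at most $\frac32$ times the tail of
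that bubble. This one inequality gives the pointwise upper bound. Because
$\frac32<2$, it also leaves no room for a second bubble nearby.

The technique is not new. The inequality is a version of Schoen's Harnack
inequality, proved by reflection methods by Chen and Lin \cite{CL} and Li and Zhang
\cite{LZ}. Li and Nguyen \cite{LN} use moving spheres to separate and compare the
bubbles of conformally invariant equations. The boundary estimate is a variant of
the arguments in \cite{FLN,Han}, and the use of small volumes is from \cite{BeN}.

\item The second simplification is to derive (ii) from Pohozaev identities on
spheres of fixed radius, as in \cite{Han,CLP}. The point here is that the first
bound on $u_\eps-B_\ieps$ and the mean value property already give an error
$o(\sigma_\eps)+O(\mu_\eps^2)$, which is enough even when $\rho(\bm x_0)=0$. So (ii)
does not depend on (i).

\item From \cite{KL,KL3} we keep the rescaling argument behind the weighted
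estimates, which we run once, for a linear problem. We also keep the final
finite-dimensional argument, including its use of analyticity. No result of these
papers is assumed. Beyond standard elliptic theory \cite{GT} and linear algebra, we
use the classification of \cite{CGS}, the {\L}ojasiewicz inequality and Gauss's
summation formula, each stated where it is needed.
\end{enumerate}
\end{remarks}

Section~\ref{secA} states the qualitative description of the blow-up and proves
the linear estimate and the first remainder bound. Section~\ref{secE} derives the
expansion which governs locations and speeds, and Section~\ref{secP} completes the
proof. Appendix~\ref{appA} collects the solutions of the linearized equation that
we use. Appendix~\ref{appB}, which is independent of the other proofs, contains the
moving spheres argument.

\section{Asymptotic analysis}\label{secA}

We abbreviate
\[
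a=\frac{N-2}2,\qquad p=\frac{N+2}{N-2},\qquad c=N(N-2),\qquad
\gamma=(N-2)\omega_{N-1},
\]
and write $D_R(x)$ for open balls, with $D_R=D_R(0)$. The index $\eps$ is usually
dropped, so that $u=u_\eps$, $B_i=B_\ieps$ and $\mu=\mu_1$. Implicit constants do
not depend on $\eps$, which is always taken small. By Schauder theory,
$u\in C^{2,\eta}_{\rm loc}(\Omega)$ for every $\eta<1$. Since
$-\Delta B_{\mu,z}=cB_{\mu,z}^p$, the divergence theorem gives
\begin{equation}\label{mass}
\int_{D_t(z)}cB_{\mu,z}^p=\gamma\mu^a\,(1+\mu^2/t^2)^{-N/2}.
\end{equation}

Our starting point is the following proposition, proved in Appendix~\ref{appB}.

\begin{proposition}\label{qual}
Along a subsequence, there are $n\ge1$ and critical points $x_1,\dots,x_n$ of $u$
such that, with $\mu_i=u(x_i)^{-1/a}$,
\begin{enumerate}[(i)]
\item $\bm x_\eps\to\bm x_0\in\Omega^n_*$, $\mu_i\to0$ and
$\lambda_i=(\mu_i/\mu)^a\to\lambda_{i,0}\in(0,\infty)$;
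\item $\mu_i^au(x_i+\mu_i\,\cdot)\to B$ in $C^2_{\rm loc}(\R^N)$;
\item $u\lesssim\sum_jB_j$ in $\Omega$.
\end{enumerate}
\end{proposition}

This contains the assertions of Theorem~\ref{main} which precede (i). Fix
$\delta>0$ such that the closed balls $\overline{D_{2\delta}(x_{i,0})}$ are
disjoint and lie in $\Omega$, and let $\bb_i=D_\delta(x_i)$. For a fixed $i$, set
\[
R=\delta/\mu_i,\qquad v(y)=\mu_i^au(x_i+\mu_iy),\qquad r=v-B\quad\text{on }D_R .
\]
Then $0<v\lesssim B$, $r(0)=0$, $\nabla r(0)=0$, and
\begin{equation}\label{req}
Lr=\NN-\eps\mu_i^2V(x_i+\mu_iy)\,v,\qquad \NN:=c\,(v^p-B^p-pB^{p-1}r).
\end{equation}
On bounded subsets of $[0,\infty)$ we have $|t^p-1-p(t-1)|\lesssim(t-1)^2$. Hence
$|\NN|\lesssim B^{p-2}r^2$. As $B^{p-1}=(1+|y|^2)^{-2}$, this gives
\begin{equation}\label{nonlin}
|\NN|\lesssim\beta\,\frac{|r|}{1+|y|^2},\qquad
\beta:=\sup_{D_R}\frac{|r|}{(1+|y|^2)B}.
\end{equation}
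Note that $\beta\to0$, because $|r|\lesssim B$ and $r\to0$ locally uniformly.

\subsection{The linear estimate}

For functions on $D_R$, let $\|w\|_s=\sup_{0<|y|<R}|y|^{-s}|w(y)|$. We use the
bounded functions $g_\ell$ of Lemma~\ref{gl}, written as radial functions on
$\R^N$. They satisfy $g_\ell(0)=1$ and $L(g_\ell Y)=0$ for every homogeneous
harmonic polynomial $Y$ of degree $\ell$, and $g_\ell(\infty)>0$ when $\ell\ge2$.

\begin{lemma}\label{lin}
For each $\nu\in(1,2)\cup(2,3)$ there is $C>0$ with the following property. Let
$R\ge C$ and $w\in C^2(D_R)$. Let $Y$ be a harmonic quadratic form, with $Y=0$ if
$\nu<2$. If $q=w-g_2Y$ satisfies $\|q\|_\nu<\infty$, then
\[
\|q\|_\nu\le C\big(\|Lw\|_{\nu-2}+R^{2-N-\nu}\|w\|_{2-N}\big).
\]
\end{lemma}

\begin{proof}
Otherwise there are $R_k\to\infty$, $w_k$ and $Y_k$ such that $\|q_k\|_\nu=1$ while
the bracket tends to zero. In particular, for each fixed $\eta\in(0,1)$,
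\begin{equation}\label{outer}
w_k=o(R_k^\nu)\quad\text{uniformly on }\{\eta R_k\le|y|<R_k\}.
\end{equation}
If $\nu>2$, evaluating $g_2Y_k=w_k-q_k$ on $|y|=\eta R_k$ gives
\[
\limsup_{k\to\infty}R_k^{2-\nu}\max_{\mathbb S^{N-1}}|Y_k|\le\eta^{\nu-2}/g_2(\infty).
\]
Since $\eta$ is arbitrary, $g_2Y_k=o(R_k^\nu)$ on $D_{R_k}$. Thus, for all $\nu$,
\eqref{outer} holds for $q_k$ as well.

Choose $y_k\ne0$ with $|q_k(y_k)|\ge\frac12|y_k|^\nu$ and let $t_k=|y_k|$. By what
we just showed, $R_k/t_k\to\infty$. The functions
$\hat q_k(y)=t_k^{-\nu}q_k(t_ky)$ satisfy $|\hat q_k|\le|y|^\nu$,
$\max_{\mathbb S^{N-1}}|\hat q_k|\ge\frac12$ and
\[
-\Delta\hat q_k-\frac{N(N+2)t_k^2}{(1+t_k^2|y|^2)^2}\,\hat q_k=o(1)|y|^{\nu-2}.
\]
By elliptic estimates, a subsequence converges locally uniformly in
$\R^N\setminus\{0\}$ to some $\hat q\not\equiv0$ with $|\hat q|\le|y|^\nu$ and
\[
-\Delta\hat q=N(N+2)t^2(1+t^2|y|^2)^{-2}\,\hat q .
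\]
Here $t=\lim t_k$ if this limit is finite, and $t=0$ if $t_k\to\infty$.

Take a spherical harmonic, of degree $\ell$ say, along which $\hat q$ has a nonzero
coefficient $f(s)$, $s=|y|$. Then $f$ solves an ordinary differential equation with
indices $\ell$ and $2-N-\ell$ at $0$. Being bounded near $0$, it is a multiple of
$s^\ell g_\ell(ts)$. The bound $|f(s)|\lesssim s^\nu$ for small $s$ forces
$\ell>\nu$, and so $\ell\ge2$. But then $g_\ell(ts)$ has a positive limit as
$s\to\infty$, and the same bound forces $\ell<\nu$. This is a contradiction.
\end{proof}

\subsection{The bound on $r$}

\begin{proposition}\label{rbound}
For every $\theta\in(1,2)$, we have
$\|r\|_\theta\lesssim\eps\mu^2+\mu^{N-2+\theta}$.
\end{proposition}

\begin{proof}
The norm is finite, because $r$ vanishes to second order at $0$. Since
$B\le|y|^{\theta-2}$, \eqref{req} and \eqref{nonlin} give
$\|Lr\|_{\theta-2}\lesssim\beta\|r\|_\theta+\eps\mu^2$. Moreover
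$\|r\|_{2-N}\lesssim1$. Lemma~\ref{lin} with $Y=0$ yields
\[
\|r\|_\theta\lesssim\beta\|r\|_\theta+\eps\mu^2+\mu^{N-2+\theta},
\]
and the first term on the right is absorbed since $\beta\to0$.
\end{proof}

\section{The main expansion}\label{secE}

The information on locations and speeds is contained in a single formula, valid
for all $N\ge4$. We write $\sigma=\sigma_\eps$, which is not yet known to be bounded.

\begin{proposition}\label{exp}
As $\eps\to0$,
\[
(\nabla_{\bm\lambda,\bm x}F_\sigma)(\bm\lambda_\eps,\bm x_\eps)=o(\sigma)+O(\mu^2).
\]
\end{proposition}

\begin{proof}
Set $E=\eps\mu^{\frac92-N}+\eps+\mu^2$ and observe that $E=o(\sigma)+O(\mu^2)$.
Proposition~\ref{rbound} with $\theta=\frac32$ says that
$|u-B_j|\lesssim(\eps\mu^{\frac12-a}+\mu^a)|x-x_j|^{3/2}$ on $\bb_j$. There we also
have $u\lesssim B_j\le\mu_j^a|x-x_j|^{2-N}$ and $B_j^{p-1}\le\mu_j^2|x-x_j|^{-4}$.
Consequently
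\begin{equation}\label{source}
|\Delta(u-B_j)|\lesssim B_j^{p-1}|u-B_j|+\eps B_j
\lesssim\mu^aE\,|x-x_j|^{1-N}\quad\text{on }\bb_j .
\end{equation}

\emph{Step 1. The solution on $\partial\bb_i$.} Let
$U=\gamma\sum_j\lambda_jG(\cdot,x_j)$. We claim that
\begin{equation}\label{far}
|\mu^{-a}u-U|+|\nabla(\mu^{-a}u-U)|\lesssim E\quad\text{on }\partial\bb_i .
\end{equation}
Let $\bb_j'=D_{\delta/2}(x_j)$ and write
$-\Delta u=\sum_jcB_j^p\mathbf 1_{\bb_j'}+e$. Outside the balls $\bb_j'$ we have
$|e|\lesssim\mu^{a+2}+\eps\mu^a$. Together with \eqref{source}, this gives
$|e(y)|\lesssim\mu^aE\sum_j|y-x_j|^{1-N}$ in $\Omega$. For $x$ near
$\partial\bb_i$, the function $G(x,\cdot)$ is harmonic in every $\bb_j'$, and $B_j$
is radial about $x_j$. So Green's representation and the mean value property give
\[
u(x)=\sum_jG(x,x_j)\int_{\bb_j'}cB_j^p+\int_\Omega G(x,y)e(y)\,dy .
\]
By \eqref{mass}, $\int_{\bb_j'}cB_j^p=\gamma\mu_j^a(1+O(\mu^2))$. For such $x$ and
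all $y\in\Omega$ we have $G(x,y)+|\nabla_xG(x,y)|\lesssim|x-y|^{1-N}$. Hence the last
integral and its gradient are $O(\mu^aE)$, and \eqref{far} follows.

\emph{Step 2. The $L^2$ mass.} We claim that, for $\psi\in C(\overline\Omega)$,
\begin{equation}\label{L2}
\eps\mu^{-2a}\int_{\bb_i}\psi u^2
=a\gamma^2d_N\,\sigma\lambda_i^{2/a}\big(\psi(x_i)+o(1)\big).
\end{equation}
If $N\ge5$, rescale and use dominated convergence, together with the Beta integral
\[
\int_{\R^N}B^2=\frac{\omega_{N-1}}2\,
\frac{\Gamma(\frac N2)\Gamma(\frac{N-4}2)}{\Gamma(N-2)}=a\gamma^2d_N .
\]
If $N=4$, then $E\to0$ and $-\Delta|x|^{-1}=|x|^{-3}$. Since $|u-B_i|\lesssim\mu$ on
$\partial\bb_i$, \eqref{source} and the maximum principle give
$|u-B_i|\lesssim\mu|x-x_i|^{-1}$ on $\bb_i$. Thus
$\|u-B_i\|_{L^2(\bb_i)}\lesssim\mu$, whereas
\[
\int_{\bb_i}\psi B_i^2=\big(2\pi^2\psi(x_i)+o(1)\big)\mu_i^2\ln(\mu^{-1}).
\]
As $a\gamma^2d_4=2\pi^2$, this proves \eqref{L2} for $N=4$ too.

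\emph{Step 3. The Pohozaev identities.} Let $X=x-x_i$, let $\nn$ be the outer normal
of $\bb_i$, and consider the quadratic expressions
\begin{align*}
P(w)&=\int_{\partial\bb_i}\Big(\partial_\nn w\,(X\cdot\nabla w+aw)
-\tfrac12|\nabla w|^2X\cdot\nn\Big),\\
Q(w)&=\int_{\partial\bb_i}\Big(\partial_\nn w\,\nabla w-\tfrac12|\nabla w|^2\nn\Big).
\end{align*}
By the divergence theorem, $P(u)=\int_{\bb_i}\Delta u\,(X\cdot\nabla u+au)$ and
$Q(u)=\int_{\bb_i}\Delta u\,\nabla u$. Insert \eqref{eq} and integrate by parts. The
new boundary terms involve only $u^{p+1}$ and $\eps u^2$, which are $O(\mu^{2a}E)$ on
$\partial\bb_i$. We obtain
\begin{equation}\label{poho}
\begin{aligned}
P(u)&=-\eps\int_{\bb_i}\big(V+\tfrac12X\cdot\nabla V\big)u^2+O(\mu^{2a}E),\\
Q(u)&=-\frac\eps2\int_{\bb_i}u^2\,\nabla V+O(\mu^{2a}E).
\end{aligned}
\end{equation}
Near $\partial\bb_i$ we have $u+|\Delta u|\lesssim\mu^a$. So $\mu^{-a}u$, $U$ and
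their gradients are bounded on $\partial\bb_i$, and \eqref{far} gives
$\mu^{-2a}P(u)=P(U)+O(E)$ and $\mu^{-2a}Q(u)=Q(U)+O(E)$.

In $\bb_i$ we have $U=\lambda_i|X|^{2-N}+h$ with the harmonic function
\[
h=-\gamma\lambda_iH(\cdot,x_i)+\gamma\sum_{j\ne i}\lambda_jG(\cdot,x_j).
\]
As $U$ is harmonic in $\bb_i\setminus\{x_i\}$, the values $P(U)$ and $Q(U)$ do not
change when the sphere is shrunk to $x_i$. The terms quadratic in $|X|^{2-N}$ vanish,
those quadratic in $h$ tend to zero, and the mixed terms give
\begin{align*}
P(U)&=-a\gamma\lambda_ih(x_i)=a\gamma^2\lambda_i\,(M(\bm x)\bm\lambda)_i,\\
Q(U)&=-\gamma\lambda_i\nabla h(x_i)
=\tfrac12\gamma^2\,\nabla_{x_i}\langle\bm\lambda,M(\bm x)\bm\lambda\rangle .
\end{align*}
In the last equality we used the symmetry of $G$ and $H$. Comparing with
\eqref{poho} and \eqref{L2}, we find, at $(\bm\lambda_\eps,\bm x_\eps)$,
\begin{align}
(M\bm\lambda)_i+\sigma d_NV(x_i)\lambda_i^{\frac2a-1}&=o(\sigma)+O(\mu^2),\label{dil}\\
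\tfrac12\nabla_{x_i}\langle\bm\lambda,M\bm\lambda\rangle
+\tfrac a2\,\sigma d_N\nabla V(x_i)\lambda_i^{\frac2a}&=o(\sigma)+O(\mu^2).\label{tra}
\end{align}
The left sides are $\partial_{\lambda_i}F_\sigma$ and $\nabla_{x_i}F_\sigma$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secP}

\subsection{The blow-up rate}

Take the scalar product of \eqref{dil} with $\bm\Lambda(\bm x_\eps)$. This vector and
$\bm\lambda_\eps$ have limits with positive entries, and $V<0$. Hence, for some $b>0$,
\begin{equation}\label{rho}
\rho(\bm x_\eps)=(b+o(1))\,\sigma+O(\mu^2).
\end{equation}
It follows that $\sigma\to\sigma_0:=\rho(\bm x_0)/b$, and in particular
$\rho(\bm x_0)\ge0$. By Proposition~\ref{exp}, $(\bm\lambda_0,\bm x_0)$ is a critical
point of $F_{\sigma_0}$.

\emph{Case 1: $\rho(\bm x_0)>0$.} Then $\sigma_0>0$. For $N\ge5$, put
$t=\sigma_0^{-a/(N-4)}$ and $\bm\kappa_0=t\bm\lambda_0$. Since
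$F_1(t\bm\lambda,\bm x)=t^2F_{\sigma_0}(\bm\lambda,\bm x)$, the point
$(\bm\kappa_0,\bm x_0)$ is critical for $F_1$. Moreover
\[
\eps\mu_i^{4-N}=\sigma\lambda_i^{-(N-4)/a}\to\kappa_{i,0}^{-(N-4)/a}.
\]
If $N\ge6$, then $\frac4{N-2}\le1$. As $M(\bm x_0)$ is positive definite and $V<0$, the
function $F_1(\cdot,\bm x_0)$ is then strictly convex and has no other critical point.

For $N=4$, put $\kappa_0=\sigma_0$. The $\mu_i$ are comparable, so
$\eps\ln(\mu_i^{-1})\to\kappa_0$ for all $i$. The limit of \eqref{dil} says that
$M(\bm x_0)-\kappa_0d_4\diag(|V(x_{i,0})|)$ annihilates the positive vector
$\bm\lambda_0$. By Perron--Frobenius, its lowest eigenvalue is zero. This determines
$\kappa_0$, because the lowest eigenvalue of
$M(\bm x_0)-\kappa d_4\diag(|V(x_{i,0})|)$ is strictly decreasing in $\kappa$.

\emph{Case 2: $\rho(\bm x_0)=0$.} Now $\sigma\to0$. By \eqref{dil} and \eqref{rho},
\[
\big(M(\bm x_\eps)-\rho(\bm x_\eps)\big)\big(\bm\lambda_\eps-\bm\Lambda(\bm x_\eps)\big)
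=O(\sigma+\mu^2).
\]
The vector $\bm\lambda_\eps-\bm\Lambda(\bm x_\eps)$ has first entry zero. The limit
matrix $M(\bm x_0)$ is injective on such vectors, because its kernel is spanned by
$\bm\Lambda(\bm x_0)$. Therefore
$|\bm\lambda_\eps-\bm\Lambda(\bm x_\eps)|\lesssim\sigma+\mu^2$, and
$\bm\lambda_0=\bm\Lambda(\bm x_0)$. The derivative of a simple eigenvalue is given by
$\nabla\rho=|\bm\Lambda|^{-2}\langle\bm\Lambda,(\nabla M)\bm\Lambda\rangle$, so
\eqref{tra} yields
\begin{equation}\label{gradrho}
|\nabla\rho(\bm x_\eps)|\lesssim\sigma+\mu^2 .
\end{equation}
In particular $\nabla\rho(\bm x_0)=0$.

The function $H$ is harmonic on $\Omega\times\Omega$. Hence $M$ and its simple
eigenvalue $\rho$ are real analytic on $\Omega^n_*$. The {\L}ojasiewicz inequality
\cite{Loj} states that a real analytic function $f$ vanishing at a point satisfies
$|f|\le C|\nabla f|^s$ near that point, for some $C>0$ and $s>1$. With
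\eqref{gradrho}, it gives $\rho(\bm x_\eps)=o(\sigma+\mu^2)$. Inserting this in
\eqref{rho}, we get $\sigma=O(\mu^2)$. Hence $\rho(\bm x_\eps)=o(\mu^2)$ and
$|\nabla\rho(\bm x_\eps)|=O(\mu^2)$. This proves (ii).

\subsection{The refined local asymptotics}

We return to the rescaled functions of Section~\ref{secA}. Fix $\nu\in(2,3)$ and put
$\Theta=\eps\mu^3+\mu^{N-2+\nu}$. Proposition~\ref{rbound} gives
\begin{equation}\label{rTheta}
\|r\|_{\nu-1}\lesssim\Theta/\mu .
\end{equation}
We now know that $\sigma$ is bounded, so $\eps\lesssim\mu^{N-4}$. Thus
Proposition~\ref{rbound} also gives $|r|\lesssim\mu^{N-2}(1+|y|^2)$, and
\[
\frac{|r|}B\lesssim\min\big\{1,\ \mu^{N-2}(1+|y|^2)^{\frac N2}\big\}
\le\mu\,(1+|y|^2)^{\frac N{2(N-2)}}\le\mu\,(1+|y|^2).
\]
In other words, $\beta\lesssim\mu$.

By \eqref{req}, $\tau:=\Delta r(0)=\eps\mu_i^2V(x_i)$. The second-order Taylor
polynomial of $r$ at $0$ is therefore $Y+\frac\tau{2N}|y|^2$, with a harmonic quadratic
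form $Y$. Let $Z$ be the radial solution of $LZ=-B$ from Lemma~\ref{Z}, and set
\[
w=r-\tau Z,\qquad q=w-g_2Y .
\]
By \eqref{Wformula}, $\sum_{|\alpha|=2}\partial_\alpha r(0)W_\alpha=g_2Y+\tau Z$. Hence
\begin{equation}\label{qis}
q(y)=\mu_i^a\,(u-B_i-W_\ieps)(x_i+\mu_iy).
\end{equation}
The function $q$ is of class $C^{2,\nu-2}$ and its second-order Taylor polynomial at
$0$ vanishes, so $\|q\|_\nu<\infty$. Next,
\[
Lw=\NN-\tau r-\eps\mu_i^2\big(V(x_i+\mu_iy)-V(x_i)\big)v .
\]
Using \eqref{nonlin}, \eqref{rTheta}, $\beta\lesssim\mu$ and $\mu|y|\lesssim1$, we get
\[
|Lw|\lesssim\frac{\Theta|y|^{\nu-1}}{1+|y|^2}+\eps\mu\,\Theta|y|^{\nu-1}+\eps\mu^3|y|B
\lesssim\Theta|y|^{\nu-2}.
\]
Finally, $|r|\lesssim B$ and $|Z|\lesssim|y|$ give
\[
R^{2-N-\nu}\|w\|_{2-N}\lesssim\mu^{N-2+\nu}\big(1+\eps\mu^2R^{N-1}\big)
\lesssim\mu^{N-2+\nu}+\eps\mu^{\nu+1}\le\Theta .
\]
Lemma~\ref{lin} yields $\|q\|_\nu\lesssim\Theta$. By \eqref{qis} this is (i), since
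$\mu^{-a-\nu}\Theta=\eps\mu^{-\frac N2+4-\nu}+\mu^a$. The proof of Theorem~\ref{main}
is complete. \qed

\appendix

\section{Some computations}\label{appA}

\begin{lemma}\label{gl}
For integers $\ell\ge0$ and $t\ge0$, let
\[
g_\ell(t)={}_2F_1\Big(-\frac N2,\frac N2+1;\ell+\frac N2;\frac{t^2}{1+t^2}\Big).
\]
Then $L(g_\ell(|y|)Y(y))=0$ for every homogeneous harmonic polynomial $Y$ of degree
$\ell$. Moreover $g_\ell$ is bounded, $g_\ell(t)=1+O(t^2)$ as $t\to0$, and
$g_\ell(\infty):=\lim_{t\to\infty}g_\ell(t)>0$ for $\ell\ge2$.
\end{lemma}

\begin{proof}
The equation $L(gY)=0$ reads $g''+\frac{N-1+2\ell}tg'+\frac{N(N+2)}{(1+t^2)^2}g=0$. In
the variable $s=t^2/(1+t^2)$ it becomes the hypergeometric equation
\[
s(1-s)g_{ss}+\Big(\ell+\frac N2-2s\Big)g_s+\frac N2\Big(\frac N2+1\Big)g=0,
\]
which $g_\ell$ solves. Gauss's formula \cite[15.4.20]{DLMF} states that, if
$a_3>0$ and $a_3>a_1+a_2$,
\[
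\lim_{s\to1^-}{}_2F_1(a_1,a_2;a_3;s)
=\frac{\Gamma(a_3)\Gamma(a_3-a_1-a_2)}{\Gamma(a_3-a_1)\Gamma(a_3-a_2)}.
\]
Hence
$g_\ell(\infty)=\frac{\Gamma(\ell+N/2)\,\Gamma(\ell+N/2-1)}{\Gamma(\ell+N)\,\Gamma(\ell-1)}$,
which is zero for $\ell=0,1$ and positive for $\ell\ge2$.
\end{proof}

\begin{lemma}\label{Z}
There is a smooth radial solution $Z$ of $LZ=-B$ on $\R^N$ with
$Z(y)=\frac{|y|^2}{2N}+O(|y|^4)$ as $y\to0$ and $|Z(y)|\lesssim|y|$ everywhere.
\end{lemma}

\begin{proof}
For radial functions with $Z(0)=0$, the equation is equivalent to the linear Volterra
equation
\[
Z(t)=\frac1{N-2}\int_0^ts\Big(1-\frac{s^{N-2}}{t^{N-2}}\Big)
\Big(B(s)-\frac{N(N+2)}{(1+s^2)^2}Z(s)\Big)ds .
\]
This has a unique continuous solution, and the expansion at $0$ can be read off. Since
$sB(s)\le1$, we have $|Z(t)|\le t+C\int_0^ts(1+s^2)^{-2}|Z(s)|\,ds$. Gronwall's lemma
gives $|Z(t)|\lesssim t$.
\end{proof}

For $|\alpha|=2$, let $e_\alpha=\Delta(y^\alpha/\alpha!)\in\{0,1\}$. By the two lemmas,
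the functions in \eqref{Walpha} are
\begin{equation}\label{Wformula}
W_\alpha=g_2\cdot\Big(\frac{y^\alpha}{\alpha!}-e_\alpha\frac{|y|^2}{2N}\Big)+e_\alpha Z .
\end{equation}

\section{Qualitative analysis by moving spheres}\label{appB}

In this appendix we prove Proposition~\ref{qual}. Extend $u$ by zero to a continuous
function on $\R^N$. Fix $R_*>0$ with $R_*\|\nabla V\|_\infty<2\min|V|$. Then, for any
$z\in\R^N$ and any unit vector $\theta$,
\begin{equation}\label{mono}
\frac d{dt}\big(t^2|V(z+t\theta)|\big)>0\qquad
\text{whenever }0<t\le R_*\text{ and }z+t\theta\in\Omega .
\end{equation}

\subsection{The comparison lemma}

Given a center $z\in\R^N$ and $0<s<R$, set
\[
x^s=z+\frac{s^2(x-z)}{|x-z|^2},\qquad u^s(x)=\Big(\frac s{|x-z|}\Big)^{N-2}u(x^s),
\]
and $\Sigma_s=\{x\in\Omega:\ s^2/R<|x-z|<s\}$.

\begin{lemma}\label{ms}
Let $0<s_0<R\le R_*$. Suppose that, for every $s\in(0,s_0]$,
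\begin{enumerate}[(a)]
\item the segment $[x,x^s]$ lies in $\Omega$ for all $x\in\Sigma_s$;
\item $u\le u^s$ on the sphere $|x-z|=s^2/R$.
\end{enumerate}
Then $u\le u^s$ in $\Sigma_s$ for every $s\in(0,s_0]$.
\end{lemma}

\begin{proof}
Here $\eps$ is fixed. By (a) and \eqref{mono},
$(s/|x-z|)^4|V(x^s)|>|V(x)|$ in $\Sigma_s$. So the Kelvin transform satisfies
\begin{equation}\label{kelvin}
-\Delta u^s=c(u^s)^p+\eps\Big(\frac s{|x-z|}\Big)^4|V(x^s)|u^s
>c(u^s)^p+\eps|V|u^s\quad\text{in }\Sigma_s .
\end{equation}
Let $w_s=u-u^s$ and $A_s=\{x\in\Sigma_s:w_s(x)>0\}$. We have $w_s\le0$ on
$\partial\Sigma_s$: on the outer sphere $w_s=0$, on $\partial\Omega$ we have $u=0$, and
on the inner sphere we use (b). Thus $w_s=0$ on $\partial A_s$. By \eqref{kelvin},
$-\Delta w_s\le kw_s$ in $A_s$, where $k=cp\|u\|_\infty^{p-1}+\eps\|V\|_\infty$.

The Newtonian potential $\psi$ of $\mathbf 1_{A_s}$ satisfies
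$0\le\psi\le C_N|A_s|^{2/N}$. If $A_s\ne\emptyset$, the maximum principle gives
$w_s\le k\psi\max_{\overline{A_s}}w_s$ in $A_s$. Therefore
\begin{equation}\label{gap}
A_s=\emptyset\qquad\text{or}\qquad|A_s|\ge(C_Nk)^{-N/2}.
\end{equation}

The set $I=\{s\in(0,s_0]:A_s=\emptyset\}$ contains all small $s$ by \eqref{gap}, and it
is closed in $(0,s_0]$ by continuity. If $s\in I$, then $w_s\le0$ and, by
\eqref{kelvin}, $\Delta w_s>0$ in $\Sigma_s$. Hence $w_s<0$ in $\Sigma_s$. As $s'\to s$,
it follows that $\mathbf 1_{A_{s'}}\to0$ pointwise outside two spheres, so
$|A_{s'}|\to0$. By \eqref{gap}, $I$ is also open. Thus $I=(0,s_0]$.
\end{proof}

\subsection{Spheres centered outside $\Omega$}

\begin{lemma}\label{bdry}
There are a compact set $K\subset\Omega$ and finitely many balls
$\mathcal D_m\Subset\Omega$, all independent of $\eps$, such that
\[
\sup_{\Omega\setminus K}u\lesssim\max_m\,\inf_{\mathcal D_m}u\lesssim1 .
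\]
\end{lemma}

\begin{proof}
Fix a boundary point and take it as the origin. Choose the axes, and a sufficiently
small unit of length, so that $R_*\ge6$ and $\Omega$ coincides in $D_{10}$ with
$\{x_N>f(x')\}$, where $f(0)=0$ and $|\nabla f|\le\frac1{100}$.

Let $z\in D_{1/10}(-e_N)$, $s_0=2$ and $R=6$. Every $x\in\Omega\cap D_2(z)$ satisfies
$(x-z)_N>\frac45$. So the spheres $|x-z|=s^2/R\le\frac23$ do not meet $\Omega$, and (b)
holds. Also, the unit vector pointing from $z$ to $x$ has last component greater than
$\frac25$. So $x_N-f(x')$ increases along this ray in $D_6(z)$, and (a) holds.

Now let $x\in\Omega\cap D_{1/100}$ and $y\in\mathcal D:=D_{1/100}(e_N/2)$. Take
$z=3x-2y\in D_{1/10}(-e_N)$ and $s=\sqrt6\,|y-x|<2$. Then $x\in\Sigma_s$ and $x^s=y$,
so Lemma~\ref{ms} gives $u(x)\le(3/2)^au(y)$. Covering $\partial\Omega$ by finitely many
such neighborhoods proves the first inequality.

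For the second, Green's representation gives
$u\ge c(\inf_{\mathcal D}u)^p\int_{\mathcal D}G(\cdot,y)\,dy$. Hence
$\inf_{\mathcal D}u\gtrsim(\inf_{\mathcal D}u)^p$, and $p>1$.
\end{proof}

In particular, points at which $u\to\infty$ eventually lie in $K$. Put
$R_0=\min\{R_*,\frac12\dist(K,\partial\Omega)\}$.

\subsection{Spheres centered at a peak}

By a \emph{peak} $(z,\mu)$ we mean critical points $z=z_\eps$ of $u$, along a
subsequence, such that $\mu=u(z)^{-1/a}\to0$ and $\mu^au(z+\mu\,\cdot)\to B$ in
$C^2_{\rm loc}(\R^N)$. In this appendix, $\mu$ denotes the scale of the peak under
consideration.

\begin{lemma}\label{harnack}
Let $(z,\mu)$ be a peak. For small $\eps$ and all $R\in[2\mu,R_0]$,
\[
\min_{\partial D_R(z)}u\le\tfrac32\,\mu^aR^{2-N}.
\]
\end{lemma}

\begin{proof}
Define $t>1$ by $t^{N-2}=\frac43$, so that $t^2<2$, and let $s_0=t\mu$. Condition (a) of
Lemma~\ref{ms} holds, because $D_R(z)\subset\Omega$. But its conclusion fails at
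$z+\mu e_1\in\Sigma_{s_0}$, since
\[
\mu^a(u-u^{s_0})(z+\mu e_1)\to2^{-a}-\Big(\frac{t^2}{1+t^4}\Big)^a>0,
\]
and this quantity does not involve $R$. So (b) fails: there are $s\le s_0$ and $x$ with
$|x-z|=s^2/R<\mu$ and $u^s(x)<u(x)$. Then $x^s\in\partial D_R(z)$, and
\[
u(x^s)<\Big(\frac sR\Big)^{N-2}u(x)\le\tfrac43\,\mu^{2a}R^{2-N}\sup_{D_\mu(z)}u
=\big(\tfrac43+o(1)\big)\mu^aR^{2-N}.\qedhere
\]
\end{proof}

We next record a lower bound. By \eqref{mass}, we can fix $T$ such that every peak
satisfies, for small $\eps$,
\begin{equation}\label{peakmass}
\int_{D_{T\mu}(z)}(-\Delta u)\ge\int_{D_{T\mu}(z)}cu^p\ge\tfrac9{10}\,\gamma\mu^a .
\end{equation}
Call two peaks $(z,\mu)$ and $(z',\mu')$ along the same subsequence \emph{distinct} if
$|z-z'|/(\mu+\mu')\to\infty$.

\begin{lemma}\label{sep}
There is $R_1>0$ such that any two distinct peaks satisfy $|z-z'|\ge R_1$ for small
$\eps$.
\end{lemma}

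\begin{proof}
Let $R=R_0/3$. Then $R_0^{2-N}\le\frac19R^{2-N}$, so we can fix $R_1>0$ with
\[
\tfrac95\big((R+2R_1)^{2-N}-R_0^{2-N}\big)>\tfrac32R^{2-N}.
\]
Suppose that $|z-z'|<R_1$ and, say, $\mu\le\mu'$ along a subsequence. The balls
$D_{T\mu}(z)$ and $D_{T\mu'}(z')$ are eventually disjoint. For $y$ in either of them and
$x\in\partial D_R(z)$, we have $|x-y|\le R+2R_1$. Also $\gamma H(x,y)\le R_0^{2-N}$ by
the maximum principle, since $\dist(y,\partial\Omega)\ge R_0$. Green's representation
and \eqref{peakmass} give
\[
u(x)\ge\tfrac9{10}(\mu^a+\mu'^a)\big((R+2R_1)^{2-N}-R_0^{2-N}\big)
>\tfrac32\mu^aR^{2-N}
\]
on all of $\partial D_R(z)$. This contradicts Lemma~\ref{harnack}.
\end{proof}

\subsection{Proof of Proposition \ref{qual}}

\emph{Step 1. Finding a peak.} We recall the usual selection argument. Suppose that
$y\in\Omega$ and $0<l\lesssim1$ depend on $\eps$ and satisfy $l^au(y)\to\infty$. We claim
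that there is a peak with $|z-y|\le l$ and $\mu=o(l)$.

Let $\tilde z$ maximize $(l-|x-y|)^au(x)$ over $\overline{D_l(y)}$. Put
$\tilde l=l-|\tilde z-y|$ and $\tilde\mu=u(\tilde z)^{-1/a}$. Then
$\tilde\mu=o(\tilde l)$, hence $\tilde z\in K$, and $u\le2^au(\tilde z)$ on
$D_{\tilde l/2}(\tilde z)$. By elliptic estimates, a subsequence of
$\tilde\mu^au(\tilde z+\tilde\mu\,\cdot)$ converges in $C^2_{\rm loc}(\R^N)$ to a positive
solution of $-\Delta v=cv^p$ on $\R^N$. By the theorem of Caffarelli, Gidas and Spruck
\cite{CGS}, every such solution is a bubble $B_{m,\xi}$. Its strict maximum at $\xi$
produces local maxima $z=\tilde z+\tilde\mu(\xi+o(1))$ of $u$, with
$\mu=(m+o(1))\tilde\mu$. These form the required peak.

\emph{Step 2. Finding all peaks.} Step 1, with $l=1$ and $y$ a maximum point of $u$,
shows that a peak exists. By Lemma~\ref{sep} and the compactness of $K$, the size of a
family of pairwise distinct peaks is bounded. Take a family $(x_i,\mu_i)_{i=1}^n$ of
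maximal size among all subsequences. We may assume that $x_i\to x_{i,0}\in K$, and these
limits are distinct. With $d(x)=\min_i|x-x_i|$, we claim that
\begin{equation}\label{weak}
d(x)^au(x)\lesssim1\quad\text{in }\Omega .
\end{equation}
Otherwise $d(y)^au(y)\to\infty$ for some points $y$, along a subsequence. Then
$|y-x_i|/\mu_i\to\infty$ for every $i$, because $|x-x_i|^au(x)$ stays bounded where
$|x-x_i|=O(\mu_i)$. Step 1 with $l=d(y)/2$ gives a peak $(z,\mu)$ with $\mu=o(l)$ and
$|z-x_i|\ge\frac12|y-x_i|\ge l$. It is distinct from all the $(x_i,\mu_i)$, contrary to
maximality.

\emph{Step 3. The pointwise bound.} By \eqref{weak}, $u$ solves the linear equation
$-\Delta u=(cu^{p-1}-\eps V)u$ with a coefficient that is $O(d(x)^{-2})$. So Harnack's
inequality \cite[Theorem 8.20]{GT} holds with uniform constants on the spheres
$\partial D_R(x_i)$ for $R\le R_2:=\frac14\min\{R_0,R_1\}$. It also holds on each compact
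subset of the connected set $\Omega'=\Omega\setminus\{x_{1,0},\dots,x_{n,0}\}$.

On the spheres, Lemma~\ref{harnack} now gives $u\lesssim\mu_i^a|x-x_i|^{2-N}$ for
$2\mu_i\le|x-x_i|\le R_2$. Since $u\lesssim\mu_i^{-a}$ on $D_{2\mu_i}(x_i)$, we get
$u\lesssim B_i$ on $D_{R_2}(x_i)$. Harnack's inequality then gives
$u\lesssim\min_i\mu_i^a$ on compact subsets of $\Omega'$, and Lemma~\ref{bdry} extends
this bound to $\Omega\setminus K$. As $\mu_i^a\lesssim B_i$ in $\Omega$, we conclude that
$u\lesssim\sum_jB_j$ in $\Omega$.

Finally, at a fixed point $x\in\Omega'$, Green's representation and \eqref{peakmass} give
$u(x)\gtrsim\mu_j^a$ for every $j$. Hence $\mu_j\lesssim\min_i\mu_i$. Along a further
subsequence, the ratios $\lambda_i$ therefore converge in $(0,\infty)$. \qed

\end{document}
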